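\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\p{\partial}
\def\Ob{\overline\Omega}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Nonautonomous heat flows and the maximum principle]{Uniqueness for isotropic nonautonomous heat flows via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feizmohammadi proved that boundary measurements of temperature and heat flux determine the time-dependent heat capacity and conductivity of an isotropic medium, provided that the ratio of these coefficients defines a simple metric at each time. We give a short proof of this theorem and of its local in time version. The measurements enter only through a comparison of two heat fluxes at a boundary point where a subsolution touches a supersolution. Explicit Gaussian barriers then yield the boundary distances and a geodesic ray transform. Geometric optics solutions, remainder estimates, the adjoint equation and the boundary Taylor series of the coefficients are not needed.
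\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a smooth bounded domain $\Omega\subset\R^n$, $n\geq2$, with outer unit normal $\nu$. Put $M=[0,T]\times\Ob$ and $\Sigma=(0,T)\times\p\Omega$. A body occupying $\Omega$ is described by two positive functions $\rho,\sigma\in C^\infty(M)$, its volumetric heat capacity and its thermal conductivity. When it is heated from the boundary, its temperature solves
\begin{equation}\label{heat}
\begin{cases}
\rho\,\p_tu-\nabla\cdot(\sigma\nabla u)=0&\text{in }(0,T)\times\Omega,\\
u=f&\text{on }\Sigma,\\
u|_{t=0}=0&\text{in }\Omega.
\end{cases}
\end{equation}
We only use data $f\in C_c^\infty(\Sigma)$. For these, \eqref{heat} has a unique solution $u\in C^\infty(M)$, see \cite[Chapter IV]{LSU}. The resulting heat flux is recorded by the Dirichlet-to-Neumann map
$$\Lambda_{\rho,\sigma}f=\sigma\,\p_\nu u|_\Sigma,$$
and the inverse problem is the following.
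\begin{itemize}
\item[(IP)] \emph{Does $\Lambda_{\rho,\sigma}$ determine both $\rho$ and $\sigma$?}
\end{itemize}

\subsection{Previous literature}
For coefficients that do not depend on time, (IP) can be turned into an inverse spectral problem, see Canuto and Kavian \cite{CK}. Time-dependent coefficients of lower order were recovered with exponentially growing solutions by Isakov \cite{Isa} and by Choulli and Kian \cite{ChK}, among others. Uniqueness for principal coefficients depending on both time and space is due to Feizmohammadi \cite{F}. His special solutions have since been adapted to partial data problems, see for instance Buisson \cite{Bu}. We know of no proof of his theorem other than the original one.

\subsection{Main result}
The geometric condition of \cite{F} reads as follows on an open interval $I\subset(0,T)$.

\begin{hypothesis}\label{hypo}
For each $t\in I$, the metric $g(t)=\frac{\rho(t,\cdot)}{\sigma(t,\cdot)}\,dx^2$ is simple on $\Ob$. That is, $\Omega$ is simply connected, $\p\Omega$ is strictly convex for $g(t)$, and $g(t)$ has no conjugate points.
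\end{hypothesis}

We write $M_I=I\times\Ob$ and $\Sigma_I=I\times\p\Omega$.

\begin{theorem}\label{thm_main}
Let $(\rho_j,\sigma_j)$, $j=1,2$, be pairs of smooth positive functions on $M$, both satisfying Hypothesis~\ref{hypo}. Suppose that
\begin{equation}\label{data}
\Lambda_{\rho_1,\sigma_1}f=\Lambda_{\rho_2,\sigma_2}f\quad\text{on }\Sigma_I,\qquad\text{for all }f\in C_c^\infty(\Sigma_I).
\end{equation}
Then $\rho_1=\rho_2$ and $\sigma_1=\sigma_2$ on $M_I$.
\end{theorem}

For $I=(0,T)$ the conclusion extends to $M$ by continuity. Since $C_c^\infty(\Sigma)$ is contained in the space of Dirichlet data used in \cite{F}, this gives the main theorem of that paper. General $I$ gives the local in time version stated there.

\subsection{Outline of key ideas}
The proof in \cite{F} first finds all derivatives of $\rho$ and $\sigma$ on $\Sigma$ by an induction with oscillatory solutions. It then proves weighted energy estimates and uses them to construct exponential solutions of the equation and of its adjoint. A lemma matching the geodesics of the two media allows these solutions to be paired.

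We replace all of these steps by the maximum principle. Suppose that a subsolution for one medium touches a supersolution for the other from below, along the boundary. Then \eqref{data} orders their fluxes at the contact point (Lemma~\ref{lem_contact}). As only differential inequalities are required, explicit functions suffice and there is no remainder to estimate. With $s=t-t_0$, we use
$$\exp\Big(-\frac{\phi(x)^2}{4s}\Big)\qquad\text{and}\qquad \sigma^{-1/2}\exp\Big(-\frac{r(x)^2}{4s}+\alpha(x)+s\,\frac{k(x)}{r(x)}\Big),$$
where $r$ is the $g(t_0)$-distance from a point outside $\Ob$. These functions vanish to infinite order at $t=t_0$, so they meet the initial condition and involve the geometry of one time slice only. A single lemma (Lemma~\ref{lem_ray}) converts the flux inequalities into inequalities for integrals over geodesics. It gives the boundary distances from the first family of barriers and a ray transform from the second.

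Several ingredients are borrowed. From \cite{F} we keep the change of variables, the reduction to boundary rigidity and to the ray transform, and the final use of unique continuation. Extremal points of a difference of distance functions also appear there. Lemma~\ref{lem_contact} is a parabolic form of the global comparison property of Dirichlet-to-Neumann maps, see \cite{GKS}. The link between short time heat flow and distance goes back to Varadhan \cite{V}, and the second barrier is modelled on the heat kernel expansion of \cite{MP}. Correcting a test function near the boundary, as in Lemma~\ref{lem_ray}, is a familiar device in the theory of viscosity solutions \cite{CIL}. Lemma~\ref{lem_rigid} is known and is proved only for completeness.

Apart from the solvability of \eqref{heat} and the weak maximum principle, we quote only textbook facts on simple metrics and the classical unique continuation theorem. They are stated where they are used.

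\section{Reduction to the coefficients $\gamma$ and $q$}

The hypotheses of Theorem~\ref{thm_main} are assumed from now on. They are symmetric in the two media. Set
$$P_j=\rho_j\p_t-\nabla\cdot\sigma_j\nabla,\qquad \gamma_j=\frac{\rho_j}{\sigma_j},\qquad q_j=\frac{(\Delta-\gamma_j\p_t)\sqrt{\sigma_j}}{\sqrt{\sigma_j}},$$
and $L_j=\gamma_j\p_t-\Delta+q_j$. The product rule gives
\begin{equation}\label{liouville}
P_j(\sigma_j^{-1/2}w)=\sigma_j^{1/2}L_jw,\qquad\text{and in particular}\qquad L_j\sqrt{\sigma_j}=0 .
\end{equation}
The rest of the paper establishes the next four identities, in the order listed.

\begin{proposition}\label{prop}
We have
\begin{itemize}
\item[(i)] $\gamma_1=\gamma_2$ on $M_I$;
\item[(ii)] $\sigma_1=\sigma_2$ on $\Sigma_I$;
\item[(iii)] $\p_\nu\sigma_1=\p_\nu\sigma_2$ on $\Sigma_I$;
\item[(iv)] $q_1=q_2$ on $M_I$.
\end{itemize}
\end{proposition}

We recall unique continuation in the following form \cite{Mi,SS}. Let $B$ be an open ball, and let $\gamma>0$ and $q$ be smooth on $[0,T]\times\overline B$. Suppose that $w\in H^1(I;L^2(B))\cap L^2(I;H^2(B))$ solves $(\gamma\p_t-\Delta+q)w=0$ and vanishes on $I\times O$ for a nonempty open set $O\subset B$. Then $w=0$.

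\begin{proof}[Proof of Theorem~\ref{thm_main} via Proposition~\ref{prop}]
By (i), (iv) and \eqref{liouville}, the function $w=\sqrt{\sigma_1}-\sqrt{\sigma_2}$ solves $L_1w=0$ on $M_I$. By (ii) and (iii), $w=\p_\nu w=0$ on $\Sigma_I$. Take a ball $B\supset\Ob$, extend $\gamma_1>0$ and $q_1$ smoothly to $[0,T]\times\overline B$, and extend $w$ by zero to $I\times B$. Because its Cauchy data vanish, the extension is a solution in the class above. Hence $w=0$. So $\sigma_1=\sigma_2$ on $M_I$, and (i) gives $\rho_1=\rho_2$.
\end{proof}

\section{Comparison of heat fluxes at a contact point}

The first lemma is the only place where \eqref{data} is used.

\begin{lemma}\label{lem_contact}
Let $t_0<t_1$ lie in $I$. Let $u,v\in C^\infty(M)$ vanish for $t\leq t_0$ and satisfy
$$P_1u\geq0\geq P_2v\quad\text{on }[t_0,t_1]\times\Ob,\qquad u\geq v\quad\text{on }[t_0,t_1]\times\p\Omega .$$
If $u(t_1,y)=v(t_1,y)$ for some $y\in\p\Omega$, then $\sigma_1\p_\nu u\leq\sigma_2\p_\nu v$ at $(t_1,y)$.
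\end{lemma}

\begin{proof}
Choose $f\in C_c^\infty(\Sigma_I)$ equal to $v$ for $t\leq t_1$, and let $u_j$ solve \eqref{heat} in the $j$th medium. Then $u_j=0$ for $t\leq t_0$. By the maximum principle, $u-u_1$ and $u_2-v$ are nonnegative on $[t_0,t_1]\times\Ob$. Both vanish at $(t_1,y)$, so their outer normal derivatives there are nonpositive. At that point we therefore have
\[\sigma_1\p_\nu u\leq\sigma_1\p_\nu u_1=\sigma_2\p_\nu u_2\leq\sigma_2\p_\nu v.\qedhere\]
\end{proof}

\begin{lemma}\label{lem_gauss}
Let $t_0\in I$, and let $\psi,\phi\in C^\infty(\Ob)$ satisfy
$$|\nabla\psi|^2<\gamma_1(t_0,\cdot),\qquad|\nabla\phi|^2>\gamma_2(t_0,\cdot)\qquad\text{on }\Ob .$$
If $y$ minimizes $\phi-\psi$ over $\p\Omega$, then $\sigma_2\p_\nu\phi\leq\sigma_1\p_\nu\psi$ at $(t_0,y)$.
\end{lemma}

\begin{proof}
After adding constants, we may assume that $\phi,\psi>0$ on $\Ob$ and $\phi(y)=\psi(y)$. Put $s=t-t_0$ and
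$$u=e^{-\psi^2/(4s)},\qquad v=e^{-\phi^2/(4s)}\qquad(s>0).$$
Extended by zero to $s\leq0$, these functions are smooth. On the boundary $u\geq v$, with equality at $y$. Uniformly on $\Ob$,
\begin{align*}
P_1u&=\frac{\sigma_1\psi^2}{4s^2}\big(\gamma_1-|\nabla\psi|^2+O(s)\big)u,\\
P_2v&=\frac{\sigma_2\phi^2}{4s^2}\big(\gamma_2-|\nabla\phi|^2+O(s)\big)v .
\end{align*}
Thus Lemma~\ref{lem_contact} applies for all $t_1>t_0$ close to $t_0$. It gives $-\sigma_1\p_\nu\psi\leq-\sigma_2\p_\nu\phi$ at $(t_1,y)$. Let $t_1\to t_0$.
\end{proof}

\section{Two lemmas on simple metrics}\label{sec_geo}

In this section $g=\gamma(x)\,dx^2$ is one fixed simple metric on $\Ob$. We use the following standard facts, see \cite[Chapter 3, especially Section 3.8]{PSU}.
\begin{itemize}
\item[(G1)] Simplicity persists under $C^\infty$-small perturbations of $g$. Moreover, $g$ extends to a simple metric of the same form on a slightly larger domain $\widetilde\Omega\supset\Ob$.
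\item[(G2)] Any $x,y\in\widetilde\Omega$ are joined by a unique geodesic $[x,y]$. It depends smoothly on its endpoints, has length equal to the distance $d(x,y)$, and lies in $\Ob$ if $x$ and $y$ do. If $x,y\in\p\Omega$ are distinct, it leaves $\Ob$ transversally at $y$.
\item[(G3)] Santal\'o's formula: the integral of $F\in C(\Ob)$ against $dV_g=\gamma^{n/2}dx$ is obtained by integrating $\int_{[x,y]}F$ against a positive measure on the set of geodesics $[x,y]$ with $x,y\in\p\Omega$.
\end{itemize}
Call $p\in\widetilde\Omega\setminus\Ob$ an \emph{exterior point}, and associate with it
$$r=d(p,\cdot)\in C^\infty(\Ob),\qquad X=\gamma^{-1}\nabla r .$$
Here $X$ is the velocity field of the unit speed geodesics issuing from $p$, and we write $Xh=X\cdot\nabla h$. Then $|\nabla r|^2=\gamma$, $|X|^2=\gamma^{-1}$ and $Xr=1$. Choosing $p$ near $y$ on the outer normal geodesic at $y$, we also see that
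\begin{itemize}
\item[(G4)] for each $y\in\p\Omega$ there is an exterior point such that $y$ minimizes $r$ over $\p\Omega$ and $\p_\nu r(y)<0$.
\end{itemize}

Given $c\in C^\infty(\Ob\times\R^n)$, extend it smoothly to $\R^n\times\R^n$. We denote by $\int_{[x,y]}c$ the integral of $c(\zeta,\dot\zeta)$ along the unit speed geodesic $\zeta$ from $x$ to $y$. It is continuous in $(x,y)$ and smooth for $x\neq y$. For an exterior point $p$,
\begin{equation}\label{transport}
h(z)=\int_{[p,z]}c\qquad\text{solves}\qquad Xh=c(\cdot,X)\quad\text{on }\Ob .
\end{equation}
In particular, $X$ maps $C^\infty(\Ob)$ onto itself.

\begin{lemma}\label{lem_ray}
Let $c\in C^\infty(\Ob\times\R^n)$ and $C\in\R$. Suppose that, for every exterior point and every $h\in C^\infty(\Ob)$ with $Xh>c(\cdot,X)$ on $\Ob$, we have $\p_\nu h\leq C$ at each point minimizing $h$ over $\p\Omega$. Then
$$\int_{[x,y]}c\geq0\qquad\text{for all }x,y\in\p\Omega .$$
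\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and put $h_p(z)=\int_{[p,z]}(c+\varepsilon)$. For exterior $p$, let $y_p$ minimize $h_p$ over $\p\Omega$. We claim that
\begin{equation}\label{visible}
X\cdot\nu\leq0\quad\text{at }y_p .
\end{equation}
Take $\omega\in C^\infty(\Ob)$ with $\omega\geq0$, and with $\omega=0$ and $\nabla\omega=-\nu$ on $\p\Omega$. For $K,\delta>0$ define
$$h=h_p+K\delta\,(1-e^{-\omega/\delta})\,X\omega .$$
By \eqref{transport},
$$Xh=c(\cdot,X)+\varepsilon+Ke^{-\omega/\delta}(X\omega)^2+K\delta\,(1-e^{-\omega/\delta})\,X(X\omega).$$
For given $K$, this exceeds $c(\cdot,X)$ once $\delta$ is small. On $\p\Omega$ we have $h=h_p$ and $\p_\nu h=\p_\nu h_p+K\,X\cdot\nu$. The hypothesis therefore gives $\p_\nu h_p+K\,X\cdot\nu\leq C$ at $y_p$. Since $K$ is arbitrary, \eqref{visible} follows.

Now let $p\to x\in\p\Omega$ along a sequence for which $y_p$ converges, say to $y_*$. If $y_*\neq x$, then \eqref{visible} contradicts the transversality of $[x,y_*]$ at $y_*$. So $y_*=x$, and for every $y\in\p\Omega$,
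$$\int_{[x,y]}(c+\varepsilon)=\lim h_p(y)\geq\lim h_p(y_p)=0 .$$
Finally let $\varepsilon\to0$.
\end{proof}

The next lemma consists of two theorems of Mukhometov \cite{Mu1,Mu2}. The proof of (a) follows Croke \cite{Cr}, and that of (b) is a variant of an argument of Ivanov \cite[Section 4]{Iv}.

\begin{lemma}\label{lem_rigid}
\textup{(a)} If $\hat g=\hat\gamma\,dx^2$ is simple on $\Ob$ and its distance $\hat d$ equals $d$ on $\p\Omega\times\p\Omega$, then $\hat\gamma=\gamma$.

\textup{(b)} If $Q\in C^\infty(\Ob)$ and $\int_{[x,y]}Q=0$ for all $x,y\in\p\Omega$, then $Q=0$.
\end{lemma}

\begin{proof}
For smooth positive $a,b$ put $J(a,b)=\int_\Omega(b-a)a^{n-1}dx$. Since
$$J(a,b)+J(b,a)=-\int_\Omega(b-a)(b^{n-1}-a^{n-1})\,dx$$
and $n\geq2$, both terms can be nonnegative only if $a=b$.

Let $g=a^2dx^2$ and $\hat g=b^2dx^2$ be simple. If $\hat d\geq d$ on $\p\Omega\times\p\Omega$, then $J(a,b)\geq0$. Indeed, $\int_{[x,y]}(b/a-1)$ is the $\hat g$-length of $[x,y]$ minus $d(x,y)$. It is thus nonnegative, and (G3) applies. Likewise, $\hat d\leq d$ implies $J(b,a)\geq0$. This proves (a).

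For (b), take $b=(1+\varepsilon Q)a$ with $\varepsilon>0$ so small that $\hat g$ is simple. Then $J(a,b)=\varepsilon\int_\Omega Q\,dV_g=0$ by (G3). Each $g$-geodesic between boundary points has the same length in both metrics. Hence $\hat d\leq d$ on $\p\Omega\times\p\Omega$, and $J(b,a)\geq0$. So $a=b$, that is, $Q=0$.
\end{proof}

\section{Determination of $\gamma$ via boundary rigidity}

Fix an arbitrary $t_0\in I$. In this section all coefficients are evaluated at $t=t_0$, and $d_j$ is the distance of $g_j=\gamma_j\,dx^2$. The two metrics are extended as in (G1), independently of each other.

\begin{proof}[Proof of Proposition~\ref{prop}\,(i)]
Let $\psi\in C^\infty(\Ob)$ satisfy $|\nabla\psi|^2<\gamma_1$. We verify the hypothesis of Lemma~\ref{lem_ray} for
$$g=g_2,\qquad c(z,\xi)=1-\xi\cdot\nabla\psi(z),\qquad C=\max_{\p\Omega}\Big(\frac{\sigma_1}{\sigma_2}-1\Big)\p_\nu\psi .$$
If $Xh>c(\cdot,X)$, then $\phi=h+\psi$ satisfies $X\phi>1$, and so $|\nabla\phi|^2>|X|^{-2}=\gamma_2$. At a point minimizing $h=\phi-\psi$ over $\p\Omega$, Lemma~\ref{lem_gauss} gives $\p_\nu h\leq C$, as required. The conclusion of Lemma~\ref{lem_ray} reads
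$$d_2(x,y)\geq\psi(y)-\psi(x),\qquad x,y\in\p\Omega .$$
Take $\psi=\theta\,d_1(p,\cdot)$, where $0<\theta<1$ and $p$ is an exterior point for $g_1$. Letting $p\to x$ and $\theta\to1$, we obtain $d_2(x,y)\geq d_1(x,y)$. By symmetry equality holds, and Lemma~\ref{lem_rigid}(a) gives $\gamma_1=\gamma_2$.
\end{proof}

From here on we write $\gamma=\gamma_1=\gamma_2$ on $M_I$.

\begin{proof}[Proof of Proposition~\ref{prop}\,(ii)]
Given $y\in\p\Omega$, choose $r$ as in (G4). For $0<\theta<1$, Lemma~\ref{lem_gauss} applies at $y$ to $\psi=\theta r$ and $\phi=r/\theta$. Since $\p_\nu r(y)<0$, it yields $\sigma_2\geq\theta^2\sigma_1$ at $(t_0,y)$. Let $\theta\to1$, and then exchange the two media.
\end{proof}

\section{Determination of $q$ via the geodesic ray transform}

Again fix an arbitrary $t_0\in I$. We use the notation of Section~\ref{sec_geo} for $g=\gamma(t_0,\cdot)\,dx^2$, and put
$$Q=\frac{q_2-q_1}{\gamma}\Big|_{t=t_0}.$$

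\begin{lemma}\label{lem_second}
Fix an exterior point, and let $h\in C^\infty(\Ob)$ satisfy $Xh>Q$ on $\Ob$. If $y$ minimizes $h$ over $\p\Omega$, then for all small $s>0$,
\begin{equation}\label{second}
\frac{2s}{r(y)}\,\p_\nu h(y)\leq\Big(\p_\nu\log\frac{\sigma_1}{\sigma_2}\Big)(t_0+s,y).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h(y)=0$. For $\alpha,k\in C^\infty(\Ob)$ and $s=t-t_0>0$, let
$$W_k=-\frac{r^2}{4s}+\alpha+s\,\frac kr .$$
Insert $W=W_k$ into $e^{-W}L_je^W=\gamma\p_tW-|\nabla W|^2-\Delta W+q_j$ and expand the coefficients in powers of $s$. The terms in $s^{-2}$ cancel because $|\nabla r|^2=\gamma(t_0,\cdot)$. Using $k/r+rX(k/r)=Xk$, we find, uniformly on $\Ob$,
\begin{multline}\label{expansion}
e^{-W_k}L_je^{W_k}=\frac1s\Big(r\gamma X\alpha+\frac{r^2\p_t\gamma+\Delta(r^2)}4\Big)\\
+\gamma Xk+m+q_j+O(s).
\end{multline}
Here $m=\frac18r^2\p_t^2\gamma-|\nabla\alpha|^2-\Delta\alpha$, and all coefficients on the right are evaluated at $t_0$.

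Fix $0<\varepsilon<\min_{\Ob}(Xh-Q)$. By \eqref{transport}, we can choose $\alpha$ so that the $s^{-1}$ term in \eqref{expansion} vanishes, and then $k$ so that $\gamma Xk+m+q_1=\gamma\varepsilon$. For small $s>0$ it follows that
\begin{align*}
e^{-W_k}L_1e^{W_k}&=\gamma\varepsilon+O(s)>0,\\
e^{-W_{k-h}}L_2e^{W_{k-h}}&=\gamma\,(\varepsilon-Xh+Q)+O(s)<0 .
\end{align*}
Define $u=\sigma_1^{-1/2}e^{W_k}$ and $v=\sigma_2^{-1/2}e^{W_{k-h}}$ for $s>0$. Since $r>0$ on $\Ob$, both extend smoothly by zero to $s\leq0$. By \eqref{liouville}, $P_1u\geq0\geq P_2v$ for small $s$. Furthermore,
$$\log\frac vu=\frac12\log\frac{\sigma_1}{\sigma_2}-s\,\frac hr .$$
As $\sigma_1=\sigma_2$ on $\Sigma_I$, this is nonpositive on the boundary and zero at $y$. Lemma~\ref{lem_contact} now gives $\p_\nu\log(v/u)\geq0$ at $(t_0+s,y)$. Since $h(y)=0$, this is \eqref{second}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}\,(iii)]
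Given $y\in\p\Omega$, choose $r$ as in (G4), and apply Lemma~\ref{lem_second} to $h=Kr$ with $K>\max|Q|$. Letting $s\to0$ in \eqref{second} shows that $\p_\nu\log(\sigma_1/\sigma_2)\geq0$ at $(t_0,y)$. By symmetry this derivative vanishes. Together with (ii), this proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}\,(iv)]
We now know that the right-hand side of \eqref{second} is zero on all of $\Sigma_I$. So Lemma~\ref{lem_second} is exactly the hypothesis of Lemma~\ref{lem_ray} with $c(z,\xi)=Q(z)$ and $C=0$. Hence $\int_{[x,y]}Q\geq0$ for all $x,y\in\p\Omega$. Exchanging the two media replaces $Q$ by $-Q$, so these integrals vanish. By Lemma~\ref{lem_rigid}(b), $Q=0$. Thus $q_1=q_2$ at the arbitrary time $t_0\in I$.
\end{proof}

\end{document}
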